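\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Distance-regular graphs having negative type and large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $D\geq 3$. Weng's classification of the distance-regular graphs of negative type leaves one family of parameters undecided. It is indexed by the diameter $D$ and an odd integer $q\geq 3$. We prove that for $D\geq 4$, and for $(D,q)=(3,3)$, a graph with these parameters is induced on a hemisystem of the Hermitian dual polar graph. We then prove that such a hemisystem requires both $D\leq (p+1)/2$ and $D\leq C(\log q)^6$, where $p$ is the prime dividing $q$ and $C$ is an absolute constant. This completes Weng's classification when $D$ exceeds either bound, and for all $D\geq4$ in characteristics $3$ and $5$. It also completes the classification of the non-bipartite triangle-free distance-regular graphs with classical parameters.
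\end{abstract}

\section{Introduction}

Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D\geq 3$, and intersection numbers $a_i,b_i,c_i$. Our general references are \cite{BCN,DKT}.

\begin{definition} (See \cite[Section 6.1]{BCN}.)
The graph $\Gamma$ has {\em classical parameters} $(D,b,\alpha,\sigma)$ if
\[
 c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\sigma-\alpha[i])\qquad(0\leq i\leq D),
\]
where $[i]=1+b+\cdots+b^{i-1}$. It has {\em negative type} if in addition $b\leq-2$.
\end{definition}

Such graphs are $Q$-polynomial, and $b$ is an integer other than $0,-1$. Finding them is part of Bannai's problem of classifying the $Q$-polynomial distance-regular graphs of large diameter \cite[Problem 1]{DKT}. Two infinite families of negative type are known: the dual polar graphs ${}^2A_{2D-1}(q)$ and the Hermitian forms graphs ${\rm Her}_q(D)$. Both are defined over $\F_{q^2}$ and have $b=-q$. We give a name to a third family of parameters.

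\begin{definition}
Let $q\geq3$ be an odd integer. We say $\Gamma$ has {\em Weng type with base $q$} if it has classical parameters
\[
 \Bigl(D,\;-q,\;-\frac{q+1}{2},\;-\frac{1+(-q)^D}{2}\Bigr).
\]
\end{definition}

The following two results are known.

\begin{proposition}[See \cite{W99}] \label{prop:weng}
Assume $\Gamma$ has negative type, with $D\geq4$, $a_1\neq0$ and $c_2>1$. Put $q=-b$. Then $\Gamma$ is ${}^2A_{2D-1}(q)$, or $\Gamma$ is ${\rm Her}_q(D)$, or $q$ is an odd prime power and $\Gamma$ has Weng type with base $q$.
\end{proposition}

\begin{proposition}[See \cite{Hir,HPW,PLW,PW} and the summary in \cite{DKT}] \label{prop:tf}
Assume $\Gamma$ has classical parameters, with $a_1=0$ and $a_2\neq0$. Then $\Gamma$ is ${\rm Her}_2(D)$, or $\Gamma$ is the Witt graph with intersection array $\{15,14,12;1,1,9\}$, or $\Gamma$ has Weng type with base $3$.
\end{proposition}

These results leave two problems.

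\begin{problem} \label{prob:weng}
Decide whether graphs of Weng type exist.
\end{problem}

\begin{problem} \label{prob:tf}
Find all non-bipartite triangle-free distance-regular graphs with classical parameters and $D\geq3$.
\end{problem}

A negative answer to Problem \ref{prob:weng} was deduced in \cite{ADDM} from \cite{Tian}. That note was later marked with a disclaimer, because of an error in the literature on which it rests. We use neither paper.

We solve Problem \ref{prob:tf}, and for each base we solve Problem \ref{prob:weng} for all but finitely many diameters. Here are our first two main results.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ have negative type, with $D\geq4$ and $c_2>1$. Put $q=-b$, and let $p$ be the least prime dividing $q$. Assume
\[
 D>\min\bigl\{(p+1)/2,\;C(\log q)^6\bigr\}.
\]
Then $\Gamma$ is ${}^2A_{2D-1}(q)$ or ${\rm Her}_q(D)$. In particular, this conclusion holds for every $D\geq4$ if $b$ is divisible by $3$ or $5$.
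\end{theorem}

\begin{theorem} \label{thm:tf}
A non-bipartite triangle-free distance-regular graph with classical parameters and diameter $D\geq3$ is either ${\rm Her}_2(D)$ or the Witt graph with intersection array $\{15,14,12;1,1,9\}$.
\end{theorem}

Both theorems come from results on hemisystems.

\begin{definition}
Let $q$ be a prime power, and give $\F_{q^2}^{2D}$ a nondegenerate Hermitian form. The vertices of ${}^2A_{2D-1}(q)$ are the totally isotropic $D$-subspaces, and $\partial(x,y)=D-\dim(x\cap y)$. A {\em line} consists of the $q+1$ vertices that contain a given totally isotropic $(D-1)$-subspace. A {\em hemisystem} is a set of vertices that contains exactly half of each line.
\end{definition}

For $D=2$ hemisystems exist for every odd $q$ \cite{CP}. For $D\geq3$ none is known. Vanhove \cite{Van} showed that a hemisystem induces a graph of Weng type. We prove the converse.

\begin{theorem} \label{thm:embed}
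Let $\Gamma$ have Weng type with base $q$. Assume $D\geq4$ or $(D,q)=(3,3)$. Then $q$ is a prime power, and $\Gamma$ is isomorphic to the subgraph of ${}^2A_{2D-1}(q)$ induced on a hemisystem.
\end{theorem}

\begin{theorem} \label{thm:hemi}
Let $q$ be a power of an odd prime $p$, and assume ${}^2A_{2D-1}(q)$ has a hemisystem. Then:
\begin{itemize}
\item[\rm(i)] $D\leq(p+1)/2$;
\item[\rm(ii)] $D\leq C(\log q)^6$ for an absolute constant $C$.
\end{itemize}
\end{theorem}

The closest earlier results to Theorem \ref{thm:hemi} are as follows. Bamberg, Lansdown and Lee \cite{BLL} report computer searches that exclude hemisystems for $D=3$ and $q\in\{3,5\}$. Ihringer \cite{Ihr} used Ramsey theory to exclude, over a fixed field and in very large dimension, nontrivial sets with two intersection numbers with respect to lines. A hemisystem yields such sets; see Lemma \ref{lem:sum}.

\begin{note}
We do not solve Problem \ref{prob:weng} in full. Our results leave open the case $D=3$, $q\geq5$, and the case in which $p\geq7$ and $D\geq4$ satisfies both bounds of Theorem \ref{thm:hemi}.
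\end{note}

One step in our proof of Theorem \ref{thm:hemi} resembles the method by which Nomura \cite{N} classified the Leonard pairs of zero-diagonal tridiagonal matrices. There the zero diagonals make several terms of the Askey-Wilson relations vanish. The outermost entries of those relations give a recurrence $x_{i-1}-\beta x_i+x_{i+1}=0$, and equations at the two ends determine the remaining constants. The same recurrence arises from the adjacency matrix and the sign matrix of a hemisystem. Here $\beta=-q-q^{-1}$ and the two end values are $\pm1$. As a result certain sums are fixed modulo a high power of $q$, and also have square-root cancellation. Identities of this kind were obtained by other means in \cite{Van}. To use the congruence we adapt the monomial types of Bardoe and Sin \cite{BS} and the Gauss sum technique of Chandler, Sin and Xiang \cite{CSX}. To use the cancellation we follow Gowers \cite{Gow} and apply a theorem of Sanders \cite{San}.

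In Sections \ref{sec:flats}--\ref{sec:33} we study the closed subgraphs of a graph of Weng type, and in Section \ref{sec:embed} we prove Theorem \ref{thm:embed}. In Section \ref{sec:AW} we obtain and evaluate an Askey-Wilson relation. Section \ref{sec:module} prepares the $p$-adic argument. Sections \ref{sec:i} and \ref{sec:ii} contain the proof of Theorem \ref{thm:hemi}, and Section \ref{sec:final} contains those of Theorems \ref{thm:main} and \ref{thm:tf}. From now on we write
\[
 b=-q,\qquad Q=q^2,\qquad m=\frac{q+1}{2},\qquad N_i=\frac{Q^i-1}{Q-1}.
\]

\section{Flats}
\label{sec:flats}

In Sections \ref{sec:flats}--\ref{sec:embed} the graph $\Gamma$ has Weng type with base $q$. The definition gives
\begin{equation} \label{eq:bc}
 b_i=(m-1)(N_D-N_i),\qquad c_i=\frac{(1-b^i)(1+b^{i-1})}{2(q+1)},\qquad a_i+c_i=(m-1)N_i .
\end{equation}
In particular $c_2=2(m-1)^2>1$ and $a_2>a_1$. Let $k_i=b_0\cdots b_{i-1}/(c_1\cdots c_i)$. The product telescopes to $k_i=\binom{D}{i}_Q Q^{i(i-1)/2}(q^i+(-1)^i)/2$. So by the $q$-binomial theorem,
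\begin{equation} \label{eq:gen}
 2\sum_{i=0}^D k_iz^i=\prod_{j=0}^{D-1}(1+qQ^jz)+\prod_{j=0}^{D-1}(1-Q^jz),
 \qquad |X|=\frac12\prod_{j=1}^{D}(q^{2j-1}+1).
\end{equation}

Let $E_0,\ldots,E_D$ be the primitive idempotents in the $Q$-polynomial ordering of \cite[Corollary 8.4.2]{BCN}. The $(x,y)$-entry of $E_1$ is a nonconstant affine function of $b^{-\partial(x,y)}$. Let $G$ be the matrix with entries $b^{-\partial(x,y)}$, and let $\circ$ denote the entrywise product.

\begin{lemma} \label{lem:G}
The matrix $G$ is positive semidefinite, and $G\circ G$ lies in the span of $E_0,E_1,E_2$.
\end{lemma}

\begin{proof}
We have $G=g_0E_0+g_1E_1$, where $g_0$ is the row sum of $G$. By \eqref{eq:gen} with $z=1/b$ we have $0<g_0<|X|$. The trace of $G$ is $|X|$, so $g_1>0$. The second assertion is the $Q$-polynomial property.
\end{proof}

\begin{definition} (See \cite{W98}, where the term is {\em weak-geodetically closed}.)
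A {\em flat} is a nonempty set $\Delta\subseteq X$ such that $x,y\in\Delta$ and $\partial(x,z)+\partial(z,y)\leq\partial(x,y)+1$ imply $z\in\Delta$. An {\em $i$-flat} is a flat of diameter $i$.
\end{definition}

\begin{lemma}[See \cite{W98,W99} for $a_1\neq0$, and \cite{Hir,HPW,PLW} for $a_1=0$] \label{lem:bounded}
Any two vertices at distance $i$ lie in an $i$-flat. Each $i$-flat induces a regular subgraph of valency $a_i+c_i$.
\end{lemma}

By \eqref{eq:bc}, an $i$-flat with $i\geq2$ is distance-regular, with the parameters of Weng type for base $q$ and diameter $i$. Nested flats of equal diameter are connected and have equal valency, so they coincide. A nonempty intersection of flats is a flat. Hence vertices $x,y$ at distance $i$ lie in a unique $i$-flat $\Delta(x,y)$, and every flat containing $x,y$ contains $\Delta(x,y)$.

\begin{lemma} \label{lem:gate}
Let $\Delta$ be an $i$-flat, and let $z\notin\Delta$ be adjacent to $x\in\Delta$. Then $\partial(z,y)=1+\partial(x,y)$ for all $y\in\Delta$. Moreover, $\Delta$ and $z$ lie in a unique $(i+1)$-flat.
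\end{lemma}

\begin{proof}
If $\partial(z,y)\leq\partial(x,y)$ then $z\in\Delta$, so the first assertion holds. Take $y\in\Delta$ with $\partial(x,y)=i$. The $(i+1)$-flat $\Delta(z,y)$ contains $x$, and hence contains $\Delta(x,y)=\Delta$. It is the only $(i+1)$-flat containing $z,y$.
\end{proof}

The next lemma goes back to Weng \cite{W99}. We include a proof.

\begin{lemma} \label{lem:proj}
For $x\in X$, the flats containing $x$ form the subspace lattice of a projective space $\cP(x)$ of order $Q$ and dimension $D-1$. The $i$-flats correspond to the subspaces of dimension $i-1$.
\end{lemma}

\begin{proof}
Take the $1$-flats through $x$ as points and the $2$-flats through $x$ as lines. A $1$-flat has $m$ vertices, so an $i$-flat through $x$ contains $N_i$ points. By Lemma \ref{lem:gate}, two points lie on a unique line, and three noncollinear points lie in a $3$-flat. That $3$-flat has $Q^2+Q+1$ points and its lines have $Q+1$ points, so it is a projective plane. Thus we have a projective space.

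Each flat through $x$ gives a subspace. Each subspace arises in this way, by repeated use of Lemma \ref{lem:gate}. If all points of $\Omega$ are points of $\Delta$, then $\Omega\cap\Delta$ has the same valency as $\Omega$, and so $\Omega\subseteq\Delta$.
\end{proof}

\begin{note} \label{note:meet}
Let $\Delta$ be a $(D-1)$-flat. If an $i$-flat meets $\Delta$ and is not contained in it, then the intersection is an $(i-1)$-flat. To see this, apply Lemma \ref{lem:proj} at a common vertex.
\end{note}

\section{Flats of diameter $D-1$}
\label{sec:max}

In this section and the next, $\Delta$ is a $(D-1)$-flat. Call a vertex {\em far} if its distance from $\Delta$ is at least $2$. For a far vertex $x$, let $\cL(x)$ be the set of $2$-flats that contain $x$ and meet $\Delta$. It is a set of lines of $\cP(x)$.

\begin{lemma} \label{lem:count}
For each far vertex $x$ we have $|\cL(x)|=N_{D-1}$.
\end{lemma}

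\begin{proof}
Write $\chi_Y$ for the characteristic vector of a set $Y$. Sum $\chi_{\Delta'}\chi_{\Delta'}^{\sf T}$ over all $(D-1)$-flats $\Delta'$. By Lemma \ref{lem:proj} the $(y,z)$-entry of the sum is $N_{D-\partial(y,z)}$. So the sum is a combination of $G\circ G$ and $E_0$. By Lemma \ref{lem:G} we get $E_j\chi_\Delta=0$ for $j>2$.

Thus the module generated by $\chi_\Delta$ under the Bose-Mesner algebra has dimension at most $3$. It contains $\chi_\Delta$ and $\chi_X$. By Lemma \ref{lem:gate}, a vertex at distance $1$ from $\Delta$ has one neighbor in $\Delta$. So the module also contains the characteristic vector of the set of these vertices. These three vectors are independent, so they span the module. It follows that the number $n$ of vertices of $\Delta$ at distance $2$ from a far vertex is a constant.

We compute $n$. Put $k'=(m-1)N_{D-1}$ and $B=(m-1)Q^{D-1}$. A vertex $y\in\Delta$ has $k'$ neighbors in $\Delta$ and $B$ outside, and $b_1=Qk'$. There are $(k'+B)b_1/c_2$ vertices at distance $2$ from $y$. Of these, $k'(b_1-B)/c_2$ are in $\Delta$, and $k'B$ are at distance $1$ from $\Delta$. So the number that are far is
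\[
 k'B\Bigl(\frac{Q+1}{c_2}-1\Bigr)=m^2Q^{D-1}N_{D-1}.
\]
By \eqref{eq:gen} we have $|X|=(q^{2D-1}+1)|\Delta|$. Hence the total number of far vertices is $|X|-(1+B)|\Delta|=mQ^{D-1}|\Delta|$. Counting pairs gives $n=mN_{D-1}$.

Each $y\in\Delta$ at distance $2$ from $x$ lies in exactly one member of $\cL(x)$. By Note \ref{note:meet}, each member contains $m$ such vertices.
\end{proof}

\begin{lemma} \label{lem:sub}
Let $x$ be far, and let $\Omega$ be an $i$-flat that contains $x$ and meets $\Delta$. Then $i\geq2$, and $\Omega$ contains exactly $N_{i-1}$ members of $\cL(x)$.
\end{lemma}

\begin{proof}
Clearly $i\geq2$, and the case $i=2$ is trivial. For $i\geq3$, apply Lemma \ref{lem:count} to the graph $\Omega$ and its $(i-1)$-flat $\Omega\cap\Delta$.
\end{proof}

\begin{lemma} \label{lem:star}
Assume $D\geq4$, and let $x$ be far. Then the lines in $\cL(x)$ have a common point.
\end{lemma}

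\begin{proof}
Fix $\Omega\in\cL(x)$. It lies in $N_{D-2}$ planes of $\cP(x)$. By Lemma \ref{lem:sub}, each of these planes contains $Q$ other members of $\cL(x)$. Since $1+QN_{D-2}=N_{D-1}$, every member is coplanar with $\Omega$. Thus the members meet pairwise, so they are all concurrent or all coplanar. They are not all coplanar, because $N_{D-1}>Q+1$.
\end{proof}

\section{The case $D=3$, $q=3$}
\label{sec:33}

Here $\Gamma$ has intersection array $\{91,90,81;1,2,35\}$. The $1$-flats are the edges, and each $2$-flat has valency $10$. By Lemma \ref{lem:G} there are unit vectors $\hat z$ $(z\in X)$ with $\langle\hat y,\hat z\rangle=(-1/3)^{\partial(y,z)}$.

\begin{lemma} \label{lem:two}
Let $x$ be far and $\Omega\in\cL(x)$. Then at most two neighbors of $x$ in $\Omega$ lie in another member of $\cL(x)$.
\end{lemma}

\begin{proof}
Write $\Omega\cap\Delta=\{u,v\}$. Let $u_1,\ldots,u_9$ and $v_1,\ldots,v_9$ be the other neighbors of $u$ and of $v$ in $\Omega$. Since $a_1=0$ and $c_2=2$, we may number them so that $u_i,v_j$ are adjacent exactly when $i=j$. Let $Y$ be the set of remaining vertices of $\Omega$, so that $x\in Y$. For $z\in Y$ put
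\[
 I_z=\{i : \partial(z,u_i)=1\},\qquad J_z=\{i : \partial(z,v_i)=1\}.
\]
These are disjoint sets of size $2$.

Put $U_i=\hat u_i+\hat u/3$ and $V_i=\hat v_i+\hat v/3$. By Lemma \ref{lem:gate}, these vectors are orthogonal to $\hat y$ for all $y\in\Delta$. For $z\in Y$ we have
\begin{align*}
 \langle U_i,U_j\rangle=\langle V_i,V_j\rangle&=\tfrac89\delta_{ij}, &
 \langle U_i,V_j\rangle&=\tfrac49(\tfrac13-\delta_{ij}),\\
 \langle \hat z,U_i\rangle&=\tfrac49(\tfrac13-\chi_{I_z}(i)), &
 \langle \hat z,V_i\rangle&=\tfrac49(\tfrac13-\chi_{J_z}(i)).
\end{align*}
Let $P$ be the orthogonal projection onto the span of $\hat u,\hat v$ and the $U_i,V_i$. Comparing inner products with these vectors gives
\[
 P\hat z=\tfrac16(\hat u+\hat v)+\tfrac12\sum_{i=1}^9U_i-\tfrac13\sum_{i\in I_z}(2U_i+V_i)-\tfrac13\sum_{i\in J_z}(U_i+2V_i).
\]
For $z,z'\in Y$ put $o(z,z')=|I_z\cap J_{z'}|+|J_z\cap I_{z'}|$. Then
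\[
 \langle P\hat z,\hat z'\rangle=-\tfrac13+\tfrac4{27}\bigl(2|I_z\cap I_{z'}|+2|J_z\cap J_{z'}|+o(z,z')\bigr).
\]
So $\hat z-P\hat z$ has squared length $4/27$. If $z\in Y$ is adjacent to $x$, then $I_x\cap I_z$ and $J_x\cap J_z$ are empty, and therefore
\[
 \langle\hat x-P\hat x,\hat z-P\hat z\rangle=-\tfrac{4}{27}\,o(x,z).
\]
Hence $o(x,z)\leq1$, and equality implies $\hat x+\hat z=P(\hat x+\hat z)$.

For $i\in I_x$, the common neighbor of $x,v_i$ other than $u_i$ lies in $Y$. The same holds for $i\in J_x$ with $u_i,v_i$ exchanged. So exactly four neighbors $z\in Y$ of $x$ have $o(x,z)=1$. For such a $z$,
\[
 \langle\hat x+\hat z,\hat y\rangle=\tfrac13\langle\hat u+\hat v,\hat y\rangle=\pm\tfrac{2}{27}\qquad(y\in\Delta\setminus\{u,v\}).
\]
If another member of $\cL(x)$ contained $z$, it would contain some $y\in\Delta\setminus\{u,v\}$ with $\partial(x,y)=2$ and $\partial(z,y)\in\{1,2\}$. The left side would then be $\pm2/9$, a contradiction.

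Finally, $x$ has four neighbors among the $u_i,v_i$. By Lemma \ref{lem:gate}, a member of $\cL(x)$ containing one of them contains $u$ or $v$, and so equals $\Omega$. This excludes eight of the ten neighbors.
\end{proof}

\begin{lemma} \label{lem:star33}
Let $x$ be far. Then the lines in $\cL(x)$ have a common point.
\end{lemma}

\begin{proof}
Otherwise three of these ten lines form a triangle in the plane $\cP(x)$. By Lemma \ref{lem:two}, a fourth line meets each side in a corner. It then passes through two corners, so it is a side. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:embed}}
\label{sec:embed}

Assume $D\geq4$ or $(D,q)=(3,3)$.

\begin{lemma} \label{lem:key}
Let $\Delta$ be a $(D-1)$-flat and $x\notin\Delta$. There is a $1$-flat $\ell$ through $x$ such that a $(D-1)$-flat through $x$ meets $\Delta$ if and only if it contains $\ell$.
\end{lemma}

\begin{proof}
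If $x$ has a neighbor $z\in\Delta$, take $\ell=\Delta(x,z)$ and use Lemma \ref{lem:gate}. Otherwise let $\ell$ be the common point from Lemma \ref{lem:star} or \ref{lem:star33}. By Lemma \ref{lem:count}, $\cL(x)$ consists of all lines on $\ell$. Now use Lemma \ref{lem:sub}.
\end{proof}

\begin{lemma}[See \cite{BuS,Tits} and {\cite[Section 9.4]{BCN}}] \label{lem:polar}
Consider a finite point-line geometry with $Q+1\geq3$ points on each line. Assume that each point off a line is collinear with one or all points of that line, and that no point is collinear with all points. Assume that some maximal singular subspace is a projective space of dimension $D-1\geq2$. Then the geometry is a classical polar space of rank $D$ over $\F_Q$. It has $N_D(Q^{D-1+\varepsilon}+1)$ points, where $\varepsilon\in\{0,\frac12,1,\frac32,2\}$. The value $\varepsilon=\frac12$ occurs only for the Hermitian form in dimension $2D$.
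\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
For a flat $\Omega$, let $\Omega^\sharp$ be the set of $(D-1)$-flats containing it. Take the $(D-1)$-flats as points, and the sets $\Omega^\sharp$ for the $(D-2)$-flats $\Omega$ as lines. Each line has $Q+1$ points. By Note \ref{note:meet}, two points are collinear exactly when they meet.

Suppose a point $\Delta$ is not on a line $\Omega^\sharp$. Choose $x\in\Omega\setminus\Delta$, and take $\ell$ from Lemma \ref{lem:key}. If $\ell\subseteq\Omega$, then all members of $\Omega^\sharp$ meet $\Delta$. Otherwise exactly one does.

For $x\in X$, the set $x^\sharp$ is a singular subspace, isomorphic to the dual of $\cP(x)$. If $x\notin\Delta$, then some member of $x^\sharp$ misses $\Delta$, by Lemma \ref{lem:key}. So $x^\sharp$ is maximal, and no point is collinear with all points. The number of points is $|X|N_D/|\Delta|=N_D(q^{2D-1}+1)$. By Lemma \ref{lem:polar}, $q$ is a prime power and each $x^\sharp$ is a vertex of ${}^2A_{2D-1}(q)$.

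We have $|x^\sharp\cap y^\sharp|=N_{D-\partial(x,y)}$, so the map $x\mapsto x^\sharp$ preserves distances. Let $S$ be its image. The hyperplanes of $x^\sharp$ are the sets $\ell^\sharp$ for the $1$-flats $\ell$ through $x$. Moreover $\ell^\sharp\subseteq y^\sharp$ exactly when $y\in\ell$. Hence each line of ${}^2A_{2D-1}(q)$ that meets $S$ does so in $m$ vertices, and there are $|S|N_D/m$ such lines.

By \eqref{eq:gen} the graph ${}^2A_{2D-1}(q)$ has $2|S|$ vertices. So it has $2|S|N_D/(q+1)=|S|N_D/m$ lines in all. Therefore $S$ is a hemisystem.
\end{proof}

\section{An Askey-Wilson relation for a hemisystem}
\label{sec:AW}

In Sections \ref{sec:AW}--\ref{sec:ii} we fix an odd prime power $q=p^e$ and a hemisystem of ${}^2A_{2D-1}(q)$. Let $f$ be the function equal to $1$ on the hemisystem and $-1$ elsewhere.

Fix a totally isotropic $(D-2)$-subspace. The vertices containing it form a generalized quadrangle of order $(q,Q)$. Let $A$ be its adjacency matrix, and let $A^*$ be the diagonal matrix of the values of $f$ on it. The eigenvalues of $A$ are
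\[
 \theta_0=q(Q+1),\qquad\theta_1=-(Q+1),\qquad\theta_2=q-1.
\]
In this section $E_0,E_1,E_2$ denote the corresponding primitive idempotents.

\begin{lemma} \label{lem:zero}
Each of $E_0A^*E_2$, $E_2A^*E_0$, $E_0A^*E_0$, $E_1A^*E_1$ is zero.
\end{lemma}

\begin{proof}
The function $f$ sums to $0$ on each line, so $Af=\theta_1f$. This gives the first three assertions. The entries of $E_1$ are proportional to $b^{-\partial(x,y)}$, and
\[
 1+q(Q+1)b^{-3}+q^4b^{-6}=0.
\]
So the cubes of the entries of $E_1$ sum to $0$. This sum is the squared length of $\sum_z u_z\otimes u_z\otimes u_z$, where the $u_z$ are the columns of $E_1$. Hence $\sum_zw(z)f(z)w'(z)=0$ for all $w,w'$ in the image of $E_1$.
\end{proof}

Thus $A^*$ is block tridiagonal, and only its last diagonal block can be nonzero.

\begin{lemma} \label{lem:AW}
Put $\beta=-q-q^{-1}$, $\gamma=-1-q^{-1}$, $\varrho=(Q^2-1)/q$. Then
\begin{equation} \label{eq:AW}
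 A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*=0.
\end{equation}
\end{lemma}

\begin{proof}
The left side is $\sum_{i,j}P(\theta_i,\theta_j)E_iA^*E_j$, where $P(u,v)=u^2-\beta uv+v^2-\gamma(u+v)-\varrho$. By substitution, this symmetric polynomial vanishes at $(\theta_0,\theta_1)$, $(\theta_1,\theta_2)$ and $(\theta_2,\theta_2)$. The other terms vanish by Lemma \ref{lem:zero}.
\end{proof}

\begin{lemma} \label{lem:rec}
Let $x,y$ be vertices of ${}^2A_{2D-1}(q)$ at distance $k\geq1$. Consider the $N_k$ neighbors of $x$ at distance $k-1$ from $y$. The sum of $f$ over these vertices is
\[
 bN_{k-1}f(x)+b^{k-1}f(y).
\]
\end{lemma}

\begin{proof}
Two vertices $u,v$ at distance $2$ lie in a quadrangle as above, together with their $Q+1$ common neighbors. By the $(u,v)$-entry of \eqref{eq:AW}, $f(u)+f(v)$ is $\beta$ times the mean of $f$ over these neighbors.

Let $x_i$ be the mean of $f(z_i)$ over all shortest paths $x=z_0,z_1,\ldots,z_k=y$. Varying $z_i$ alone, we get
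\[
 x_{i-1}-\beta x_i+x_{i+1}=0\qquad(1\leq i\leq k-1).
\]
Since $\beta=b+b^{-1}$, this gives
\[
 (b^k-b^{-k})x_1=(b^{k-1}-b^{1-k})x_0+(b-b^{-1})x_k.
\]
The required sum is $N_kx_1$, and $N_k=b^{k-1}(b^k-b^{-k})/(b-b^{-1})$.
\end{proof}

We now introduce coordinates. Put $V=\F_Q^D$ and $\bar\lambda=\lambda^q$, and choose $\iota\neq0$ with $\bar\iota=-\iota$. Take the Hermitian space to be $V\oplus V$, with $(u,v)$ and $(u',v')$ having product $u\cdot\bar v'+v\cdot\bar u'$. Let $x=V\oplus0$. Replacing the hemisystem by its complement if necessary, we assume $f(x)=1$.

For $U\subseteq V$ put $U^\perp=\{u : u\cdot\bar v=0\text{ for all }v\in U\}$. For nonzero $v\in V$ and $c\in\F_q$, choose $u$ with $u\cdot\bar v=\iota c$, and put
\[
 z(v,c)=(v^\perp\oplus0)+\F_Q(u,v),\qquad g(v,c)=f(z(v,c)).
\]
The vertex $z(v,c)$ does not depend on $u$. For fixed $v$, these vertices together with $x$ form a line. Hence
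\begin{equation} \label{eq:g}
 g(\lambda v,\lambda\bar\lambda c)=g(v,c)\quad(\lambda\neq0),\qquad\qquad\sum_{c\in\F_q}g(v,c)=-1.
\end{equation}
By a {\em Hermitian form on $V$} we mean a function $H(v)=Mv\cdot\bar v$, where $M$ is a Hermitian matrix, possibly singular. A sum over $[v]\subseteq U$ runs over the $1$-subspaces of $U$.

\begin{lemma} \label{lem:sum}
For each Hermitian form $H$ on $V$ and each subspace $U$ of dimension $k\geq1$,
\[
 \sum_{[v]\subseteq U}g(v,H(v))=-qN_{k-1}\pm q^{k-1}.
\]
\end{lemma}

\begin{proof}
The space $y=(U^\perp\oplus0)+\{(\iota Mv,v) : v\in U\}$ is a vertex at distance $k$ from $x$. The $N_k$ vertices $z(v,H(v))$ with $[v]\subseteq U$ are adjacent to $x$ and at distance $k-1$ from $y$. Apply Lemma \ref{lem:rec}.
\end{proof}

\section{A module of $p$-adic functions}
\label{sec:module}

Let $R$ be obtained from $\mathbb Z_p$ by adjoining the roots of unity of orders $p$ and $Q-1$. Its residue field is $\F_Q$. Let $\nu$ be its valuation, with $\nu(p)=1$. Let $T:\F_Q\to R$ be the Teichm\"uller lift, and let $\psi:\F_q\to R$ be a nontrivial additive character. We interpret $0^0=1$. Write $\|a\|$ for the sum of the base $p$ digits of $a$.

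\begin{lemma} \label{lem:gauss}
For $0\leq a\leq q-1$, the sum $\mathfrak g(a)=\sum_{\lambda\in\F_Q}T(\lambda\bar\lambda)^a\psi(\lambda\bar\lambda)$ has valuation $e-\|a\|/(p-1)$.
\end{lemma}

\begin{proof}
We have $\mathfrak g(0)=-q$. For $a\geq1$, $\mathfrak g(a)$ is $q+1$ times the Gauss sum $\sum_{t\in\F_q^\times}T(t)^a\psi(t)$. By Stickelberger's theorem \cite[Section 11.2]{BEW}, that sum has valuation $\|q-1-a\|/(p-1)$.
\end{proof}

Fix $r$ with $1\leq r\leq q-2$.

\begin{definition}
Let $\cM_r$ be the $R$-module of functions $w:V\to R$ such that:
\begin{itemize}
\item[(i)] $w(\lambda v)=T(\lambda\bar\lambda)^rw(v)$ for all $\lambda\in\F_Q$ and $v\in V$;
\item[(ii)] $\nu\bigl(\sum_{v\in V}w(v)\psi(H(v))\bigr)\geq De-\|r\|/(p-1)$ for all Hermitian forms $H$ on $V$.
\end{itemize}
Define $w_r(0)=0$, and $w_r(v)=\sum_{c\in\F_q^\times}g(v,c)T(c)^r$ for $v\neq0$.
\end{definition}

\begin{lemma} \label{lem:wr}
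We have $w_r\in\cM_r$.
\end{lemma}

\begin{proof}
Condition (i) follows from \eqref{eq:g}. For $v\neq0$ we have
\[
 \sum_{\lambda\in\F_Q}w_r(\lambda v)\psi(H(\lambda v))=\mathfrak g(r)\sum_{t\in\F_q^\times}T(t)^rg(v,tH(v)).
\]
Indeed, both sides are $0$ if $H(v)=0$, and otherwise both are $\mathfrak g(r)T(H(v))^{-r}w_r(v)$. Sum this over $[v]\subseteq V$. By Lemma \ref{lem:sum}, the sum $\sum_{[v]}g(v,tH(v))$ is independent of $t$ modulo $q^{D-1}$. Also $\sum_tT(t)^r=0$. So the total is divisible by $\mathfrak g(r)q^{D-1}$, and (ii) follows from Lemma \ref{lem:gauss}.
\end{proof}

\begin{lemma} \label{lem:monoid}
If $w\in\cM_r$ and $M:V\to V$ is linear, then $w\circ M\in\cM_r$.
\end{lemma}

\begin{proof}
Condition (i) is clear, and so is (ii) for invertible $M$. Write $v=(z,v')$ with $z\in\F_Q$. Every linear map is a product of invertible maps and copies of $(z,v')\mapsto(0,v')$. So we may assume $M$ is this projection. Write
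\[
 H(v)=az\bar z+z\bar l+\bar zl+H'(v'),
\]
where $l$ is a linear function of $v'$. Then
\[
 \sum_{z\in\F_Q}\psi(H(v))=
 \begin{cases}
 -q\,\psi(H'-l\bar l/a)&\text{if }a\neq0,\\
 q\sum_{t\in\F_q}\psi(H'+tl\bar l)&\text{if }a=0.
 \end{cases}
\]
So $\sum_vw(0,v')\psi(H(v))$ is an integer combination of sums
\[
 q\sum_{v'}w(0,v')\psi(H''(v'))=\sum_{t\in\F_q}\sum_{v\in V}w(v)\psi(tz\bar z+H''(v'))
\]
with $H''$ Hermitian. Each of these has the required valuation.
\end{proof}

For $\mu\in\{0,1,\ldots,Q-1\}^D$ put $v^\mu=\prod_iv_i^{\mu_i}$. Call $\mu$ {\em $r$-admissible} if the function $T(v^\mu)$ lies in $\cM_r$. Every function $V\to\F_Q$ is a unique linear combination of the monomials $v^\mu$.

\begin{lemma} \label{lem:monomial}
Let $w\in\cM_r$. If $v^\mu$ occurs in the reduction of $w$ to $\F_Q$, then $\mu$ is $r$-admissible.
\end{lemma}

\begin{proof}
The Vandermonde matrix $(T(t)^k)$, with $t\in\F_Q$ and $0\leq k\leq Q-1$, is invertible over $R$. So we can write $w=\sum_\mu c_\mu T(v^\mu)$ with $c_\mu\in R$. For the same reason, each term $c_\mu T(v^\mu)$ is an $R$-combination of the functions $w(t_1v_1,\ldots,t_Dv_D)$. These lie in $\cM_r$ by Lemma \ref{lem:monoid}. Finally, $v^\mu$ occurs in the reduction exactly when $c_\mu$ is a unit.
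\end{proof}

Let $\mu$ be $r$-admissible. Write $\mu_i=\sum_j\mu_{ij}p^j$ and $r(q+1)=\sum_jr_jp^j$ in base $p$, with $0\leq j<2e$. Read the index $j$ modulo $2e$, and note that $r_{j+e}=r_j$. Define
\begin{equation} \label{eq:type}
 \lambda_j=\sum_{i=1}^D\mu_{ij},\qquad\qquad s_j=\frac1{Q-1}\sum_{k=0}^{2e-1}(\lambda_{j+k}-r_{j+k})p^k .
\end{equation}
Following \cite{BS}, we call $(s_j)$ the {\em type} of $\mu$. Each $s_j$ is an integer, since $\sum_i\mu_i\equiv r(q+1)\pmod{Q-1}$. Also $s_j>-1$, since the $r_j$ are not all $p-1$. So $s_j\geq0$. The second equation in \eqref{eq:type} is equivalent to the system
\begin{equation} \label{eq:lambda}
 \lambda_j=r_j+ps_{j+1}-s_j .
\end{equation}

The next lemma is a version of the submodule theorem of \cite{BS}. Its proof is short here because singular substitutions are available.

\begin{lemma} \label{lem:down}
Let $\mu$ be $r$-admissible with type $(s_j)$. Suppose the digit sums $\lambda'_j$ of $\mu'\in\{0,\ldots,Q-1\}^D$ satisfy \eqref{eq:lambda} for integers $s'_j$ with $0\leq s'_j\leq s_j$. Then $\mu'$ is $r$-admissible.
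\end{lemma}

\begin{proof}
An array of nonnegative integers $(\kappa_{kj})$ defines the function $\prod_{k,j}v_k^{\kappa_{kj}p^j}$ on $V$. We first find an array that defines $v^{\mu'}$ and has column sums $\lambda_j$.

Start with the digits of $\mu'$. A {\em move at $j$} lowers a positive entry $\kappa_{kj}$ by $1$ and raises $\kappa_{k,j-1}$ by $p$. It keeps the function, and it raises $s'_j$ by $1$. Suppose $s'_j<s_j$ for some $j$. If the $j$th column is zero, then
\[
 0\leq\lambda_j=p(s_{j+1}-s'_{j+1})-(s_j-s'_j),
\]
so $s'_{j+1}<s_{j+1}$. The array is not zero, since $r\neq0$. Hence a move is possible at some $j$ with $s'_j<s_j$. We continue until $s'=s$.

Now choose integers $\kappa_{ikj}\geq0$ with $\sum_k\kappa_{ikj}=\mu_{ij}$ and $\sum_i\kappa_{ikj}=\kappa_{kj}$. For every matrix $M$, the function
\[
 (Mv)^\mu=\prod_{i,j}\Bigl(\sum_kM_{ik}^{p^j}v_k^{p^j}\Bigr)^{\mu_{ij}}
\]
lies in the reduction of $\cM_r$, by Lemma \ref{lem:monoid}. It has degree at most $Q-1$ in each $M_{ik}$. So each of its coefficients, as a polynomial in $M$, lies in that reduction. The coefficient of $\prod_{i,k,j}M_{ik}^{\kappa_{ikj}p^j}$ is $v^{\mu'}$ times a product of multinomial coefficients. These are nonzero because $\mu_{ij}<p$. Apply Lemma \ref{lem:monomial}.
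\end{proof}

\begin{lemma} \label{lem:min}
Let $\mu$ be $r$-admissible with type $(s_j)$. Then $\min(s_j,s_{j+e})=0$ for all $j$.
\end{lemma}

\begin{proof}
Put $s'_j=\min(s_j,s_{j+e})$ and $\lambda'_j=r_j+ps'_{j+1}-s'_j$. According to which term gives $s'_{j+1}$, we have $\lambda'_j\geq\lambda_j$ or $\lambda'_j\geq\lambda_{j+e}$. According to which term gives $s'_j$, we have $\lambda'_j\leq\lambda_j$ or $\lambda'_j\leq\lambda_{j+e}$. So $0\leq\lambda'_j\leq D(p-1)$. Also $\lambda'_{j+e}=\lambda'_j$.

Hence the $\lambda'_j$ are the digit sums of some $\mu'$ with $\mu'_i=(q+1)n_i$ and $0\leq n_i\leq q-1$. By Lemma \ref{lem:down}, $\mu'$ is $r$-admissible. For $H(v)=v\cdot\bar v$ we have
\[
 \sum_{v\in V}T(v^{\mu'})\psi(H(v))=\prod_{i=1}^D\mathfrak g(n_i).
\]
By Lemma \ref{lem:gauss} and the definition of $\cM_r$, we get $\sum_i\|n_i\|\leq\|r\|$. On the other hand,
\[
 \sum_i\|n_i\|=\sum_{j=0}^{e-1}\lambda'_j=\|r\|+(p-1)\sum_{j=0}^{e-1}s'_j .
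\]
Therefore every $s'_j$ is $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:hemi}(i)}
\label{sec:i}

\begin{proof}[Proof of Theorem \ref{thm:hemi}(i)]
Let $v\neq0$. By \eqref{eq:g} we have $\sum_{c\neq0}g(v,c)=-1-g(v,0)$. Since $g^2=1$, orthogonality of the characters of $\F_q^\times$ gives
\[
 \sum_{r=1}^{q-2}w_r(v)w_{q-1-r}(v)=(q-1)^2-2-2g(v,0).
\]
Sum this over the $Q^D-1$ nonzero vectors. By Lemma \ref{lem:sum} with $H=0$, the result is $1$ modulo $p$. So $\sum_vw_r(v)w_{r'}(v)$ is a unit of $R$ for some $r$, where $r'=q-1-r$.

By Lemmas \ref{lem:wr} and \ref{lem:monomial}, there are an $r$-admissible $\mu$ and an $r'$-admissible $\mu'$ with $\sum_vv^\mu v^{\mu'}\neq0$ in $\F_Q$. Then each $\mu_i+\mu'_i$ is $Q-1$ or $2(Q-1)$. Accordingly $\mu_{ij}+\mu'_{ij}$ is $p-1$ for all $j$, or $2(p-1)$ for all $j$. So there is an integer $h\geq D-1$ such that
\[
 \lambda_j+\lambda'_j=(h+1)(p-1)\qquad\text{for all }j.
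\]
Here primes refer to $\mu'$ and $r'$. Since $r_j+r'_j=p-1$, equation \eqref{eq:type} gives $s_j+s'_j=h$.

Apply Lemma \ref{lem:min} to both $\mu$ and $\mu'$. We find $\{s_j,s_{j+e}\}=\{0,h\}$ for every $j$. So there is a $j$ with $s_j=h$ and $s_{j+1}=0$. For this $j$ we also have $s'_{j+e}=h$ and $s'_{j+e+1}=0$. By \eqref{eq:lambda},
\[
 0\leq\lambda_j=r_j-h,\qquad\qquad 0\leq\lambda'_{j+e}=p-1-r_j-h.
\]
Adding these gives $2(D-1)\leq2h\leq p-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:hemi}(ii)}
\label{sec:ii}

By part (i) we may assume that $q$ is larger than any fixed constant. We may also assume $D\geq5$. All implied constants are absolute, and $\E$ denotes a mean. Define $F:V\to[-1,1]$ by $F(0)=0$ and
\[
 F(v)=\tfrac12\bigl(g(v,0)+q^{-1}\bigr)\qquad(v\neq0).
\]

\begin{lemma} \label{lem:flat}
Let $W$ be an affine subspace of $V$ of dimension $k$. Then $|\sum_{v\in W}F(v)|\leq q^{k+1}$. If $0\notin W$, then $|\sum_{v\in W}F(v)|\leq(q^k+q^{k-1})/2$.
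\end{lemma}

\begin{proof}
By Lemma \ref{lem:sum}, a $k$-subspace $U$ has $\sum_{[v]\subseteq U}F(v)=(q^{-1}\pm q^{k-1})/2$. This also holds for $k=0$. If $0\in W$, multiply by $Q-1$. Otherwise the sum over $W$ is the difference of two such sums, in dimensions $k+1$ and $k$.
\end{proof}

Let $\chi$ be a nontrivial complex character of the additive group of $\F_Q$. On $V\times V$ define
\[
 \phi(h,\xi)=\bigl|\E_v\,F(v)F(v+h)\chi(\xi\cdot v)\bigr|^2 .
\]
Then $0\leq\phi\leq1$. Expanding the square and using orthogonality gives
\begin{equation} \label{eq:phi}
 \sum\phi\leq|V|,\qquad\sum\phi^2=|V|\,\|F\|_{U^3}^8,\qquad
 \phi(h',\xi')=\frac1{|V|}\sum_{h,\xi}\phi(h,\xi)\chi(\xi\cdot h'-\xi'\cdot h).
\end{equation}
Here $\|F\|_{U^3}^8$ is the mean, over $v,h_1,h_2,h_3\in V$, of the product of $F(v+\omega_1h_1+\omega_2h_2+\omega_3h_3)$ over $\omega\in\{0,1\}^3$. The last identity in \eqref{eq:phi} is also used by Samorodnitsky \cite{Sam}.

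Call an additive subgroup of $V\times V$ {\em null} if $\xi\cdot h'=0$ for all its elements $(h,\xi)$ and $(h',\xi')$.

\begin{lemma} \label{lem:null}
The sum of $\phi$ over a null subgroup is at most $Q^2$.
\end{lemma}

\begin{proof}
The subgroup lies in $U\times U^\circ$, where $U$ is the $\F_Q$-span of its first coordinates and $U^\circ=\{\xi : \xi\cdot U=0\}$. For $v\in V$ let $F_v(u)=F(v+u)$, a function on $U$. Let $\widehat{F_v}$ be its Fourier transform, normalized as a mean. By Parseval's identity,
\[
 \sum_{U\times U^\circ}\phi=\E_v\sum_{h\in U}\bigl|\E_{u\in U}F_v(u)F_v(u+h)\bigr|^2
 =|U|\,\E_v\sum|\widehat{F_v}|^4\leq|U|\max|\widehat{F_v}|^2 .
\]
This settles the case $U=0$. Otherwise each character of $U$ is constant on the $Q$ cosets of some hyperplane. So Lemma \ref{lem:flat} gives $|\widehat{F_v}|\leq Q|U|^{-1/2}$.
\end{proof}

\begin{lemma} \label{lem:U3}
We have $\|F\|_{U^3}\geq Q^{-3}$.
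\end{lemma}

\begin{proof}
For random $v,h\in V$ put $S=\sum_{t\in\F_Q}F(v+th)$. The vectors $v,h$ are linearly dependent with probability at most $2Q^{1-D}$, and $|S|\leq Q$. So by Lemma \ref{lem:flat},
\[
 \E S^4\leq(q+1)^4/16+2=\bigl(1+O(1/q)\bigr)Q^2/16.
\]
Expand $\E S^4$ as a sum over quadruples of values of $t$. The quadruples made of two different pairs contribute
\[
 3Q(Q-1)(\E F^2)^2=\bigl(3+O(1/q)\bigr)Q^2/16.
\]
The constant quadruples contribute a nonnegative amount. So some quadruple in which a value occurs exactly once contributes at least $Q^{-2}/16$ in absolute value.

Translate that value to $0$. The contribution then has the form $\E\,F(v)\prod_{i=1}^3F(v+t_ih)$ with all $t_i\neq0$. Substitute $v=\sum z_i$ and $h=-\sum z_i/t_i$. If $t_1,t_2,t_3$ are not all equal, then $(v,h)$ is uniform for uniform $z_1,z_2,z_3$, and the $i$th factor does not involve $z_i$. Three applications of the Cauchy-Schwarz inequality bound the contribution by $\|F\|_{U^3}$. If $t_1=t_2=t_3$, it is bounded by $|\E F|\leq\|F\|_{U^3}$.
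\end{proof}

We recall three results from additive combinatorics.

\begin{lemma} \label{lem:add}
The following hold for nonempty finite subsets of an abelian group.
\begin{itemize}
\item[\rm(i)] {\rm(Balog-Szemer\'edi-Gowers; see \cite[Section 2.5]{TV}.)} Let $0<\eta\leq1/2$. If $u_1+u_2=u_3+u_4$ has at least $\eta|\Sigma|^3$ solutions in $\Sigma$, then some $B\subseteq\Sigma$ has $|B|\geq\eta^{O(1)}|\Sigma|$ and $|B+B|\leq\eta^{-O(1)}|B|$.
\item[\rm(ii)] {\rm(Pl\"unnecke-Ruzsa; see \cite[Section 6.5]{TV}.)} If $|B+B|\leq K|B|$, then $|3B-2B|\leq K^5|B|$.
\item[\rm(iii)] {\rm(See \cite[Theorem 1.1]{San}.)} If $|B+B|\leq K|B|$ and $K\geq2$, then $2B-2B$ contains a set $L+P$ of size at least $\exp(-O(\log^7K))|B|$. Here $L$ is a subgroup and $P$ is a symmetric generalized arithmetic progression, containing $0$, of dimension $O(\log^6K)$.
\end{itemize}
\end{lemma}

\begin{lemma} \label{lem:L}
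There is a subgroup $L$ of $V\times V$ with
\[
 \dim_{\F_p}L\geq2eD-O(e\log^6q)
\]
such that $\phi$ has mean at least $Q^{-O(1)}$ on every subgroup of $L$.
\end{lemma}

\begin{proof}
Put $\delta=Q^{-25}$ and $\Sigma=\{u : \phi(u)\geq\delta\}$. By \eqref{eq:phi} and Lemma \ref{lem:U3} we have $Q^{-24}|V|\leq|\Sigma|+\delta|V|$. So $|\Sigma|\geq\delta|V|$.

Let $n$ be the number of solutions of $u_1+u_2=u_3+u_4$ in $\Sigma$. Sum the last identity of \eqref{eq:phi} over $\Sigma$ and use H\"older's inequality. This gives
\[
 \delta|\Sigma|\leq|V|^{-1}\Bigl(\sum\phi^{4/3}\Bigr)^{3/4}\bigl(|V|^2n\bigr)^{1/4}\leq(|V|n)^{1/4}.
\]
Hence $n\geq\delta^5|\Sigma|^3$. By Lemma \ref{lem:add}(i), some $B\subseteq\Sigma$ has $|B|\geq Q^{-O(1)}|V|$ and $|B+B|\leq K|B|$, where $K=Q^{O(1)}$.

Take $L,P$ from Lemma \ref{lem:add}(iii). The group has exponent $p$, so $|P|\leq p^{O(\log^6q)}$. Since $\log Q=2e\log p$, the bound on $\dim L$ follows.

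By Lemma \ref{lem:add}(ii) we have $|B+L|\leq K^5|B|$. So $B$ has density at least $K^{-5}$ in some coset of $L$. Let $L'$ be a subgroup of $L$. Then $\phi$ has mean at least $\delta K^{-5}$ on some coset of $L'$. By \eqref{eq:phi}, $\phi$ is a nonnegative combination of characters. So its mean on $L'$ is at least its mean on any coset of $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hemi}(ii)]
Take $L$ from Lemma \ref{lem:L}. Let $L'$ be a maximal null subgroup of $L$, and put $j=\dim_{\F_p}L'$. By Lemmas \ref{lem:null} and \ref{lem:L} we have $p^j\leq Q^{O(1)}$, so $j=O(e)$.

Let $L''$ consist of the $(h,\xi)\in L$ with $\xi\cdot h'=\xi'\cdot h=0$ for all $(h',\xi')\in L'$. It contains $L'$ and has codimension at most $4ej$ in $L$. By the maximality of $L'$, a complement of $L'$ in $L''$ contains no nonzero solution of $\xi\cdot h=0$. This equation amounts to $2e$ homogeneous quadratic equations over $\F_p$. By the Chevalley-Warning theorem, the complement has dimension at most $4e$. Therefore
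\[
 \dim_{\F_p}L\leq4ej+j+4e=O(e^2).
\]
Comparing this with Lemma \ref{lem:L} gives $D=O(e+\log^6q)=O(\log^6q)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tf}}
\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:tf}]
For classical parameters we have $a_i=[i]\bigl(a_1-\alpha(b+1)[i-1]\bigr)$. If $a_1=a_2=0$, then $\alpha=0$ and every $a_i$ is $0$, so the graph is bipartite. Hence $a_2\neq0$, and Proposition \ref{prop:tf} applies. By Theorem \ref{thm:embed}, a graph of Weng type with base $3$ gives a hemisystem of ${}^2A_{2D-1}(3)$. Theorem \ref{thm:hemi}(i) then gives $D\leq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C$ from Theorem \ref{thm:hemi}. First assume $a_1\neq0$. By Theorems \ref{thm:embed} and \ref{thm:hemi}, $\Gamma$ does not have Weng type. So Proposition \ref{prop:weng} gives the conclusion.

Next assume $a_1=0$. We have $\alpha\neq0$, since $c_2=(b+1)(\alpha+1)>0$. So $a_2\neq0$, and $\Gamma$ is ${\rm Her}_2(D)$ by Theorem \ref{thm:tf}.
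\end{proof}

\medskip\noindent
{\small
{\bf Keywords.} Distance-regular graph, classical parameters, hemisystem, dual polar graph, Askey-Wilson relation
\\
{\bf 2020 Mathematics Subject Classification.} 05E30, 51A50, 51E20, 11T24
}

\end{document}
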